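\documentclass[a4paper,12pt]{amsart}
\usepackage{hyperref,latexsym}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[Conjugate points by a covering argument]
      {Conjugate points for higher dimensional \\
      convex billiards by a covering argument}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Bialy's theorem on conjugate points in convex
billiards of dimension at least three. For each boundary point $x$ and
each $n\geq 2$, infinitely many trajectories from $x$ have their $n$-th
collision point conjugate to $x$. The proof needs neither the second
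variation nor the Jacobi equation. If the statement failed, a covering
argument would show that $x$ is joined to a typical point by only one
trajectory with $n$ chords. But near $x$ there are two, a short one and
a long one.
\end{abstract}

\maketitle

\section{Introduction and Background}
\label{sec:intro}
In answer to a question of J.~Moser, M.~Bialy (\cite{bialy2}) showed that
a convex billiard of dimension greater than two always has conjugate
points. The purpose of this note is to explain that this happens for a
topological reason, and can be proved without computation.

Throughout, $\Sigma$ is the boundary of a compact convex body in
$\mathbb{R}^d$. We assume that $\Sigma$ is $C^2$-smooth and strictly
convex, in the sense that it contains no segment. Thus $\Sigma$ is
homeomorphic to $S^{d-1}$, and every chord is transversal to $\Sigma$ at
both ends. The terminology is that of \cite{bialy2}.

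\begin{definition}
\label{def}
\begin{enumerate}[(a)]
\item
A billiard configuration is a sequence of points $x_k\in\Sigma$,
$x_k\neq x_{k+1}$, whose consecutive chords obey the law of reflection.
\item
A Jacobi field along $\{x_k\}$ is a sequence of vectors
$\xi_k=\frac{d}{d\varepsilon}\big|_{\varepsilon=0}x_k(\varepsilon)$,
where $\{x_k(\varepsilon)\}$ is a family of billiard configurations with
$x_k(0)=x_k$.
\item
The points $x_0$ and $x_n$ are conjugate if some nonzero Jacobi field has
$\xi_0=0$ and $\xi_n=0$.
\end{enumerate}
\end{definition}

Two consecutive points determine the configuration and are never
conjugate, so only $n\geq 2$ is of interest. In the plane the circular
billiard has no conjugate points, and this property characterizes it
(\cite{bialy1}, see also \cite{wojtkowski}). For $d>2$ no table is
exceptional.

\begin{theorem}[Bialy]
\label{conjugate}
Let $d>2$, $x\in\Sigma$ and $n\geq 2$. Then there are infinitely many
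billiard configurations with $x_0=x$ along which $x_n$ is conjugate
to $x_0$.
\end{theorem}

In \cite{bialy2} the curvature of $\Sigma$ is assumed positive, which we
shall not need. The proof given there computes the second derivatives of
the chord length and the second variation of the length functional. It
deduces that nearly tangent orbits are not maximizing, finds a degenerate
second variation on the boundary of the set of maximizing directions, and
identifies its kernel with Jacobi fields. A related continuity argument
for twist maps appears in \cite[Lemma 1]{bm}, and the theory of
maximizing orbits is developed further in \cite{bt}. We know of no other
earlier proof of Theorem \ref{conjugate}.

Here all these steps are replaced by counting the sheets of the map
$x_1\mapsto x_n$, whose critical points give conjugate points directly by
Definition \ref{def}. Two classical ideas are borrowed. That absence of
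conjugate points produces a covering is the idea of the Cartan--Hadamard
theorem. That a longest inscribed polygon is a billiard trajectory goes
back to Birkhoff (\cite{birkhoff}), and is used in \cite{bialy2} as well.
From topology we take only the following textbook facts (see, for
instance, \cite{hatcher}, \cite{lee}).
\begin{itemize}
\item[(T1)]
The complement of a countable set in $S^r$ is connected if $r\geq 2$. The
complement of a finite set is simply connected if $r\geq 3$.
\item[(T2)]
A proper local homeomorphism between nonempty connected manifolds is a
finite covering. It has one sheet if the target is simply connected.
\item[(T3)]
The degree of a continuous self-map of a sphere is a homotopy invariant.
If the map is a local homeomorphism at every point of some fibre, the
degree is the number of these points, counted with orientation signs.
\end{itemize}

Section \ref{sec:maps} introduces the maps $x_1\mapsto x_n$, and Section
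\ref{sec:orbits} shows that they are not injective. The theorem is proved
in Section \ref{sec:proof}.

\section{The collision maps $f_n$}
\label{sec:maps}
Fix $x\in\Sigma$. Each $y\in\Sigma\setminus\{x\}$ determines a billiard
configuration with $x_0=x$, $x_1=y$. For $n\geq 0$ define
$$
f_n:\Sigma\rightarrow\Sigma,\qquad f_n(y)=x_n \text{ for } y\neq x,
\qquad f_n(x)=x.
$$
In particular $f_0$ is constant and $f_1$ is the identity.

\begin{proposition}
\label{maps}
\begin{enumerate}[(a)]
\item
The map $f_n$ is $C^1$ on $\Sigma\setminus\{x\}$. If $y\neq x$ is a
critical point, then $x_0$ and $x_n$ are conjugate along the
configuration of $y$.
\item
The map $f_n$ is continuous on all of $\Sigma$.
\item
If $d=3$, then $f_n$ has degree $0$ or $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The unit normal of $\Sigma$ is $C^1$ and chords are transversal to
$\Sigma$, so each $x_k$ is a $C^1$ function of $y$ by the implicit
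function theorem. If $df_n(\xi)=0$ and $\xi\neq 0$, then moving $y$ with
velocity $\xi$ gives a Jacobi field with $\xi_0=0$, $\xi_1=\xi$,
$\xi_n=0$.

(b) Let a variable chord $[p,q]$ make the angle $\varphi$ with
$T_p\Sigma$, and let $p\to x$. Then
\begin{equation}
\label{short}
q\to x\quad\Longleftrightarrow\quad\varphi\to 0.
\end{equation}
Indeed, short chords of a $C^1$ hypersurface are nearly tangent.
Conversely, if $q\to q_*\neq x$ along a subsequence, then $\varphi$ tends
along it to the angle of the chord $[x,q_*]$, which is positive.

Now let $y\to x$, so that $x_0,x_1\to x$. The two chords at $x_k$ make
equal angles with $T_{x_k}\Sigma$. Hence, by (\ref{short}),
$x_{k-1},x_k\to x$ implies $x_{k+1}\to x$, and (b) follows by induction.

(c) Let $k\geq 1$, $y\neq x$ and $t\in[0,\pi]$. Rotate the ray from $x_k$
through $x_{k-1}$ by the angle $t$ about the inner normal at $x_k$, using
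the orientation of $\mathbb{R}^3$. Let $h_t(y)$ be the point where the
rotated ray meets $\Sigma$ again, and put $h_t(x)=x$. The rotation does
not change the angle with $T_{x_k}\Sigma$. So $h_t(y)$ is continuous in
$(t,y)$: for $y\neq x$ by transversality, and for $y=x$ by (b) and
(\ref{short}). Clearly $h_0=f_{k-1}$, and the law of reflection says that
$h_\pi=f_{k+1}$. Thus $f_n$ is homotopic either to the constant map $f_0$
or to the identity $f_1$.
\end{proof}

\section{Short and long orbits, Example}
\label{sec:orbits}

\begin{proposition}
\label{two}
Let $n\geq 2$. For every $y\neq x$ sufficiently close to $x$ there is
$y'\neq y$ with $f_n(y')=f_n(y)$.
\end{proposition}

\begin{proof}
By compactness there is a longest polygonal line $u_0,\ldots,u_n$ with
vertices on $\Sigma$ and with ends $u_0=x$, $u_n=f_n(y)$. No vertex
$u_k$, $0<k<n$, coincides with a neighbour, since otherwise moving it to
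a point of $\Sigma$ off the segment $[u_{k-1},u_{k+1}]$ would increase
the length. So the length is differentiable at this maximum, and the
vanishing of its derivative is the law of reflection. Therefore
$f_n(u_1)=f_n(y)$.

This trajectory has length at least $\max_{u\in\Sigma}\abs{x-u}$, a
positive number independent of $y$. The length of the trajectory
$x,f_1(y),\ldots,f_n(y)$ tends to zero as $y\to x$, by Proposition
\ref{maps}(b). For $y$ close to $x$ the two trajectories therefore
differ, and $y'=u_1$ differs from $y$.
\end{proof}

Much finer estimates of the number of trajectories with given ends were
obtained by Farber (\cite{farber}). They are not needed here.

\begin{example}
On the round sphere $f_n$ multiplies the polar angle $\theta$, measured
from $x$, by $n$. For $d=2$ this is an $n$-fold covering of the circle,
without critical points. For $d>2$ each parallel $\theta=\pi j/n$,
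$0<j<n$, has positive dimension and is collapsed to a pole, so it
consists of critical points.
\end{example}

\section{Counting sheets, Proof of Theorem \ref{conjugate}}
\label{sec:proof}

\begin{proof}
Let $C\subset\Sigma\setminus\{x\}$ be the set of critical points of
$f=f_n$. By Proposition \ref{maps}(a) it is enough to show that $C$ is
infinite. Suppose that it is finite, and put
$$
Z=f(C)\cup\{x\},\qquad V=\Sigma\setminus Z,\qquad
U=\Sigma\setminus f^{-1}(Z).
$$
Outside the finite set $C\cup\{x\}\subset f^{-1}(Z)$ the map $f$ is a
local diffeomorphism. Since $Z$ is finite, all the other points of the
closed set $f^{-1}(Z)$ are isolated in it, so this set is countable.
Hence the open set $U$ is dense, and it is connected by (T1), because
$d>2$.

The local diffeomorphism $f:U\rightarrow V$ is proper, since $f$ is
continuous on the compact space $\Sigma$ and $U=f^{-1}(V)$. By (T2) it is
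a covering with a finite number $m$ of sheets. Proposition \ref{two},
applied to a point of $U$ close to $x$, gives $m\geq 2$.

If $d>3$, then $V$ is simply connected by (T1), so $m=1$. If $d=3$, the
Jacobian of $f$ has constant sign on the connected set $U$, so
$m=\abs{\deg f}\leq 1$ by (T3) and Proposition \ref{maps}(c). In both
cases we have a contradiction.
\end{proof}

\begin{remark}
To get one pair of conjugate points for each $x$ and $n$, neither the
degree nor the distinction of cases is needed. If $C$ is empty, then
$V=\Sigma\setminus\{x\}$ is homeomorphic to $\mathbb{R}^{d-1}$, and $m=1$
at once.
\end{remark}

\begin{remark}
The proof in \cite{bialy2} passes through a result of independent
interest, which we have not used: for $d>2$ the reflection angles of
locally maximizing orbits are bounded away from zero. For completeness we
recall the part of Bialy's computation that gives it. Let $D$ be the
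diameter of $\Sigma$ and $K$ its largest normal curvature. Suppose that
$x_1$ is a local maximum of $\abs{x_0-u}+\abs{u-x_2}$, $u\in\Sigma$, and
that the chords at $x_1$ make the angle $\varphi$ with $T_{x_1}\Sigma$.
These chords and the normal are coplanar, so some unit tangent vector is
orthogonal to both chords. Along the normal section in this direction,
of curvature $\kappa\leq K$ at $x_1$, the second derivative of the
function is
$$
\frac{1}{\abs{x_0-x_1}}+\frac{1}{\abs{x_1-x_2}}-2\kappa\sin\varphi .
$$
It cannot be positive, whence $\sin\varphi\geq 1/(KD)$.
\end{remark}

\end{document}
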